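\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W}
\newcommand{\F}{\mathrm F}
\newcommand{\D}{\mathrm D}
\newcommand{\J}{\mathrm J}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\Eb}{\mathrm E_{\partial}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{Step #1.}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Local minimisers in $\mathrm L^\infty$ without convexity]{Local minimisers in higher order Calculus of Variations in $\mathrm L^\infty$ without convexity}
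\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Katzourakis and Moser associated a system of PDEs with the functional $\|F(\cdot,u,\D u,\mathrm A:\D^2u)\|_{\mathrm L^\infty(\Om)}$. They showed that it is sufficient for local minimality under a convexity hypothesis, and necessary for a stronger kind of minimality under growth and boundary hypotheses. We prove that, on any Lipschitz domain and with no such hypotheses, a function is stationary if and only if it solves the system or its energy equals a lower bound determined at the boundary. Without convexity, a solution is a strict local minimiser whenever the nodal set of the multiplier is suitably non-degenerate. This is automatic for $n=1$, and in the interior for $n=2$. For every $n\ge3$ we construct a smooth $F$ and a solution, with smooth boundary data on a ball, which is not a local minimiser.
\end{abstract}

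\maketitle
\tableofcontents

\section{Introduction and main results}

Let $\Om\Subset\R^n$ be a connected open set with Lipschitz boundary, and let $\mathrm A$ be a positive definite symmetric matrix. We study the functional
\[
\F_\infty(u):=\|F(\J^2u)\|_{\mathrm L^\infty(\Om)},\qquad \J^2u:=(\cdot,u,\D u,\mathrm A:\D^2u),
\]
on the space
\[
\W^{2,\infty}(\Om):=\bigcap_{1<p<\infty}\big\{u\in \mathrm W^{2,p}(\Om):\ \mathrm A:\D^2u\in \mathrm L^\infty(\Om)\big\}.
\]
Variations are taken in $\W^{2,\infty}_0(\Om):=\W^{2,\infty}(\Om)\cap \mathrm W^{2,2}_0(\Om)$, with the norm $\|\psi\|:=\|\mathrm A:\D^2\psi\|_{\mathrm L^\infty(\Om)}$, and we write $\W^{2,\infty}_u(\Om):=u+\W^{2,\infty}_0(\Om)$. Our only standing assumption on $F=F(x,\eta,\mathrm p,\xi)$ is the basic one of \cite{KM}:
\begin{equation}\label{F}
\left\{\ \parbox{0.82\textwidth}{$F$ is measurable in $x$ and $\mathrm C^2$ in $(\eta,\mathrm p,\xi)$; $F$ and its derivatives of order at most two in these variables are bounded on bounded sets; and $\p_\xi F\ge c_0>0$.}\right.
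\end{equation}
Given $u\in\W^{2,\infty}(\Om)$, we set
\[
L\psi:=\mathrm A:\D^2\psi+b\cdot\D\psi+c\psi,\qquad b:=\frac{\p_{\mathrm p}F}{\p_\xi F}(\J^2u),\quad c:=\frac{\p_\eta F}{\p_\xi F}(\J^2u).
\]
We say that $u$ \emph{solves the system}, with \emph{multiplier} $f\in \mathrm L^1(\Om)\setminus\{0\}$, if
\begin{align}
F(\J^2u)&=\F_\infty(u)\sgn(f)&&\text{a.e. in }\Om,\label{S1}\\
L^*f:=\Div(\mathrm A\D f-bf)+cf&=0&&\text{in distributions on }\Om.\label{S2}
\end{align}

\begin{definition}[Minimisers and stationary points]
We call $u$ a \emph{global minimiser} if $\F_\infty(u)\le\F_\infty(u+\psi)$ for all $\psi\in\W_0^{2,\infty}(\Om)$. It is a \emph{narrow} minimiser if this holds for $\psi$ small in $\mathrm W^{1,\infty}(\Om)$, and a \emph{local} minimiser if it holds for $\|\psi\|$ small. A minimiser is \emph{strict} if equality forces $\psi=0$. We call $u$ \emph{stationary} if
\[
\liminf_{t\to0^+}t^{-1}\big(\F_\infty(u+t\psi)-\F_\infty(u)\big)\ge0\quad\text{for all }\psi\in\W_0^{2,\infty}(\Om).
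\]
\end{definition}

Each of the properties global, narrow, local, stationary implies the next. Katzourakis and Moser \cite[Theorems 2--4]{KM} proved the following.
\begin{itemize}
\item A solution of the system minimises $\F_\infty$ along any compact set of directions, for short times.
\item It is a strict local, narrow or global minimiser if some power $|F(x,\cdot)|^{\bar p}$ is convex on suitable product sets.
\item A \emph{narrow} minimiser solves the system, provided that $\p\Om$ and the boundary data are $\mathrm C^2$, $F$ is semiconvex in $\xi$, its zero set grows sublinearly, and its derivatives obey growth bounds.
\end{itemize}
The convexity hypothesis is restrictive. The zero set of a non-negative convex function is convex, so for $F=\xi+g(x,\eta,\mathrm p)$ the narrow and global versions force $g(x,\cdot)$ to be affine on the relevant range. It is therefore natural to ask whether \emph{the system characterises local minimisers under \eqref{F} alone}.

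We begin with necessity. The only obstruction is the \emph{boundary energy}
\[
\Eb(u):=\inf_{v\in\W^{2,\infty}_u(\Om)}\ \lim_{r\to0}\ \|F(\J^2v)\|_{\mathrm L^\infty(\Om\cap\{\dist(\cdot,\p\Om)<r\})}.
\]
It depends only on the boundary data, and it is a lower bound for $\F_\infty$ on $\W^{2,\infty}_u(\Om)$.

\begin{theorem}[Necessity of the equations]\label{T1}
Assume \eqref{F}. For $u\in\W^{2,\infty}(\Om)$, the following are equivalent:
\begin{enumerate}
\item[(a)] $u$ is stationary;
\item[(b)] for each $\psi\in\W_0^{2,\infty}(\Om)$, we have $\F_\infty(u)\le\F_\infty(u+t\psi)$ for all small $t>0$;
\item[(c)] $u$ solves the system, or $\F_\infty(u)=\Eb(u)$ (and then $u$ is a global minimiser).
\end{enumerate}
If $\Eb(u)=0$, they are equivalent to the system alone. We have $\Eb(u)=0$ if $n=1$, and also if
\begin{equation}\label{bdry}
\left\{\ \parbox{0.78\textwidth}{$\p\Om$ is $\mathrm C^1$, $F$ is continuous on $\overline\Om\times\R\times\R^n\times\R$, and some $v\in\W_u^{2,\infty}(\Om)$ has $\mathrm A:\D^2v\in \mathrm C(\overline\Om)$.}\right.
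\end{equation}
\end{theorem}

Thus necessity holds for all local minimisers, with no growth or semiconvexity conditions. The $\mathrm C^2$ boundary data of \cite{KM} satisfy the last condition in \eqref{bdry}, by Whitney's extension theorem. The second alternative in (c) cannot be omitted.

\begin{proposition}[Concentration at the boundary]\label{P1}
Let $n\ge2$ and $\F_\infty(u)=\|\Delta u\|_{\mathrm L^\infty(\Om)}$. There are data $u_0\in\W^{2,\infty}(\Om)$ on a ball, and data $u_0\in \mathrm C^\infty(\R^n)$ on a cube, for which $\W^{2,\infty}_{u_0}(\Om)$ contains infinitely many global minimisers and no solution of the system.
\end{proposition}

The first example answers negatively the question, left open in \cite{KM1}, whether the continuity of $\Delta u_0$ can be dropped from the existence theorem there. It can be rewritten as $F=\xi+\Delta u_0(x)$ with zero data. So some continuity of $F$ in $x$ at $\p\Om$ must also be assumed in \cite[Theorem 4]{KM}. In the arXiv version, that continuity is used in the last step of the proof but is not stated.

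We turn to sufficiency. Here convexity can be replaced by a condition on the multiplier, which is continuous in $\Om$.

\begin{definition}[Tame points]\label{tame}
A point $x_0\in\overline\Om$ is \emph{tame} for $f$ if it has a neighbourhood $U$ in $\R^n$ in which one of the following holds. We write $f\simeq w$ if $C^{-1}|w|\le|f|\le C|w|$ a.e. in $U\cap\Om$.
\begin{enumerate}
\item[(i)] \emph{Regular point:} $f\simeq w$, where $w\in \mathrm C^1(U)$ and $|w|+|\D w|>0$.
\item[(ii)] \emph{Conical point:} $f\simeq w$, where $w\in \mathrm C^1(U\setminus\{x_0\})$ and, for some $m>-n$, the functions $r^{-m}w(x_0+r\,\cdot)$ converge in $\mathrm C^1_{\rm loc}(\R^n\setminus\{0\})$, as $r\to0$, to a function $Q$ with $|Q|+|\D Q|>0$ on $\R^n\setminus\{0\}$.
\item[(iii)] \emph{One-signed boundary point:} $x_0\in\p\Om$, $\p\Om$ is $\mathrm C^{1,1}$ in $U$, and $f$ has no zeros in $U\cap\Om$.
\end{enumerate}
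\end{definition}

In (iii), $f$ may vanish or blow up at the boundary.

\begin{theorem}[Sufficiency without convexity]\label{T2}
Assume \eqref{F}, and let $u$ solve the system with multiplier $f$. Let $K\subseteq\overline\Om$ be a compact set of tame points. Then there exist $\rho,\kappa>0$ such that
\[
\|F(\J^2(u+\psi))\|_{\mathrm L^\infty(K\cap\Om)}\ \ge\ \F_\infty(u)+\kappa\int_\Om|f||L\psi|\ >\ \F_\infty(u)
\]
for all $\psi\in\W^{2,\infty}_0(\Om)$ supported in $K$ with $0<\|\psi\|<\rho$. If $n=1$, every point of $\overline\Om$ is tame. If $n=2$, every point of $\Om$ is tame.
\end{theorem}

Theorems \ref{T1} and \ref{T2} immediately give the following.

\begin{corollary}[Characterisation of local minimisers]\label{C1}
Assume \eqref{F}.
\begin{enumerate}
\item[(i)] If $n=1$, then local minimisers, strict local minimisers and solutions of the system are the same functions.
\item[(ii)] If $n=2$, every solution of the system is a strict local minimiser on every Lipschitz domain $\Om'\Subset\Om$.
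\item[(iii)] For any $n$, under \eqref{bdry}, every local minimiser solves the system. Conversely, a solution for which all points of $\overline\Om$ are tame is a strict local minimiser.
\end{enumerate}
\end{corollary}

Our last result shows that the answer to the question above is negative in general, and that the dimension in Corollary \ref{C1}(ii) is optimal.

\begin{theorem}[Failure of sufficiency for $n\ge3$]\label{T3}
Let $n\ge3$ and $\mathrm A=\mathrm I$. There exist a ball $\Om$, a smooth function
\[
F(x,\eta,\mathrm p,\xi)=\xi+b(x)\cdot\mathrm p+c(x)\eta-q(x)\big(\eta-u(x)\big)^2
\]
with $b,c,q\in \mathrm C_c^\infty(\Om)$, and a solution $u$ of the system, with multiplier $f$, such that:
\begin{enumerate}
\item[(i)] $u$ is smooth near $\p\Om$, $f$ is smooth and equals $1$ near $\p\Om$, and the pair solves the system in a larger ball as well;
\item[(ii)] all points outside a smooth compact submanifold of codimension two are regular for $f$;
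\item[(iii)] for every $\rho>0$ there is $\psi\in\W_0^{2,\infty}(\Om)$ with $\|\psi\|<\rho$ and $\F_\infty(u+\psi)<\F_\infty(u)$.
\end{enumerate}
The coefficient $q$ may be taken arbitrarily small.
\end{theorem}

So in $\R^3$ conical singularities of the nodal set are harmless, but a curve of singularities can destroy minimality. If the lower order terms of this $F$ are truncated for large $|\eta|+|\mathrm p|$, the direct method gives a global minimiser with the same data. It differs from $u$, and by Theorem \ref{T1} it is a second solution of the system. Hence solutions are not unique for semilinear operators, a question raised in \cite{KM2}.

One case is not decided here: whether, for $n=2$, a solution is a local minimiser on all of $\Om$ when some boundary points are not tame. Note also that Theorem \ref{T2} does not contain the convex case of \cite{KM}, in which nothing is assumed about $f$.

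Let us place these results in context. The system was derived for $F(x,\Delta u)$ in \cite{KM1}, and for semilinear operators in \cite{KM2}, where it is shown to characterise \emph{almost-minimisers} on $\mathrm C^3$ domains under an a priori estimate. A vectorial problem is treated in \cite{CKM}. These papers and \cite{KM} use $\mathrm L^p$ approximation, whereas we use duality. Recently, Katzourakis \cite{K} computed the semi-differential of general supremal functionals and showed that its non-negativity characterises minimisers in the level-convex case.

Several of our tools have predecessors. The role of $\Eb$ is modelled on Strebel's frame mapping criterion for extremal quasiconformal maps \cite{S}, and the correction of the boundary data refines an idea from \cite{KM1}. That a transversally vanishing multiplier yields quadratic growth is well known in bang-bang optimal control \cite{CWW,CW}. At conical points we use Kondrat'ev's weighted spaces \cite{Ko}.

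Section \ref{sec2} contains the auxiliary results, of which the main one is the weighted inequality of Proposition \ref{key}. The results above are proved in Section \ref{sec3}.

\section{Preliminaries and auxiliary results}\label{sec2}

\subsection{Preliminaries and notational conventions}
After a linear change of variables we may assume $\mathrm A=\mathrm I$. We write $\J^1\psi:=(\psi,\D\psi)$, and $\Gamma$ denotes the fundamental solution of $\Delta$. The notation $X\lesssim Y$ means $X\le CY$. Elements of $\W_0^{2,\infty}(\Om)$ and the bounded coefficients $b,c$ are extended by zero to $\R^n$. Then $\psi=\Gamma*\Delta\psi$, so $\psi\in \mathrm C^1(\R^n)$ and $\|\J^1\psi\|_\infty\lesssim\|\psi\|$. We use three known facts.

\smallskip\noindent\textbf{(F1)} A distributional solution $h\in \mathrm L^1$ of $L^*h=0$ on a connected open set belongs to $\mathrm W^{1,p}_{\rm loc}$ for all $p<\infty$. Either $h\equiv0$ or $h\ne0$ a.e. Non-zero solutions exist in $\mathrm L^1(\Om)$. See \cite[Proposition 19]{KM}, which rests on the unique continuation theorem of \cite{KT}.

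\smallskip\noindent\textbf{(F2)} An $\mathrm H^1_{\rm loc}$ solution of $L\psi=0$ on a connected open set which vanishes on a ball vanishes identically \cite{KT}. In particular, $L$ is injective on $\W_0^{2,\infty}(\Om)$.

\smallskip\noindent\textbf{(F3)} Each $\psi\in\W_0^{2,\infty}(\Om)$ is the limit in $\mathrm W^{2,2n}(\Om)$ of functions in $\mathrm C_c^\infty(\Om)$ with uniformly bounded Laplacians. This follows from \cite[Proposition 11(ii)]{KM} and Mazur's lemma. Consequently, $\int_\Om hL\psi=0$ whenever $h\in \mathrm L^1(\Om)$ and $L^*h=0$.

\subsection{Linearisation}

\begin{lemma}\label{lin}
For $\psi$ in a bounded subset of $\W_0^{2,\infty}(\Om)$, we have
\begin{equation}\label{exp}
F(\J^2(u+\psi))=F(\J^2u)+a\,L\psi+\mathcal R,\qquad c_0\le a\le C,\quad|\mathcal R|\le C|\J^1\psi|^2,
\end{equation}
a.e. in $\Om$, where $a$ and $\mathcal R$ depend on $\psi$. If $u$ solves the system and $\psi$ is supported in a compact set $K\subseteq\overline\Om$, then
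\begin{equation}\label{basic}
\int_\Om|f||L\psi|\lesssim\Big(\|F(\J^2(u+\psi))\|_{\mathrm L^\infty(K\cap\Om)}-\F_\infty(u)\Big)^++\int_\Om|f||\J^1\psi|^2.
\end{equation}
\end{lemma}

\begin{proof}
Set $\xi':=\Delta u-b\cdot\D\psi-c\psi$. By the definition of $b$ and $c$, the linear term in the Taylor expansion of $F(\cdot,u+\psi,\D u+\D\psi,\xi')$ about $\J^2u$ vanishes. Since $\Delta(u+\psi)=\xi'+L\psi$, the mean value theorem in $\xi$ gives \eqref{exp}.

Let $\sigma:=\sgn(f)$, and let $\delta$ be the first term on the right of \eqref{basic}. By \eqref{S1} and (F1), $\sigma F(\J^2u)=\F_\infty(u)$ a.e. Hence \eqref{exp} yields $c_0(\sigma L\psi)^+\le\delta+C|\J^1\psi|^2$ a.e. in $\Om$. Finally, $\int fL\psi=0$ implies $\int|f||L\psi|=2\int|f|(\sigma L\psi)^+$.
\end{proof}

\subsection{A theorem of the alternative}

\begin{lemma}\label{alt}
Let $s:\Om\to\{-1,0,1\}$ be measurable and $S:=\{s\ne0\}$. Suppose that $sL\phi_0\ge1$ a.e. in $S\setminus D_0$, for some $\phi_0\in\W_0^{2,\infty}(\Om)$ and some compact $D_0\subset\Om$. Then one of the following holds:
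\begin{enumerate}
\item[(i)] there is $\phi\in\W_0^{2,\infty}(\Om)$ with $sL\phi\ge1$ a.e. in $S$;
\item[(ii)] $s=\sgn(h)\neq0$ a.e., for some $h\in \mathrm L^1(\Om)$ with $L^*h=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that (i) fails. Then the subspace $\{sL\phi:\phi\in\W_0^{2,\infty}(\Om)\}$ of $\mathrm L^\infty(S)$ misses the open convex cone of functions with positive essential infimum. By the Hahn--Banach theorem, it is annihilated by a positive functional $\ell$ on $\mathrm L^\infty(S)$ with $\ell(1)=1$. Set $\Lambda(k):=\ell(sk|_S)$ for $k\in \mathrm L^\infty(\Om)$.

Let $k$ be supported in a compact set $D\subset\Om$, and choose $\chi\in \mathrm C_c^\infty(\Om)$ equal to $1$ on $D$. For $\phi:=\chi\,(\Gamma*k)$ we have
\[
\|L\phi-k\|_\infty\lesssim\|\Gamma*k\|_{\mathrm C^1(\overline\Om)}\lesssim\|k\|_{\mathrm L^{2n}}.
\]
Since $\Lambda(L\phi)=0$, we get $|\Lambda(k)|\le C_D\|k\|_{\mathrm L^{2n}}$. Hence there is $h\in \mathrm L^1_{\rm loc}(\Om)$ with $\Lambda(k)=\int hk$ for all bounded $k$ of compact support. It follows that $\int|h|\le1$, $sh\ge0$, $h=0$ outside $S$, and $L^*h=0$. If $h$ were zero, we would have
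\[
0=\Lambda(L\phi_0)=\ell(\mathbf 1_{S\setminus D_0}\,sL\phi_0)\ge\ell(\mathbf 1_{S\setminus D_0})=1-\Lambda(s\mathbf 1_{D_0})=1.
\]
So $h\ne0$ a.e. by (F1), and (ii) follows.
\end{proof}

\subsection{The boundary energy}

\begin{lemma}\label{zero}
If $n=1$, or if \eqref{bdry} holds, then $\Eb(u)=0$.
\end{lemma}

\begin{proof}
Let $\bar\xi(x,\eta,\mathrm p)$ be the unique zero of $F(x,\eta,\mathrm p,\cdot)$. Take $v$ as in \eqref{bdry}, or $v=u$ if $n=1$, and set $k:=\bar\xi(\cdot,v,\D v)-\Delta v$. For $\phi\in\W_0^{2,\infty}(\Om)$, the jet $\J^1\phi$ tends to zero at $\p\Om$. So it suffices to find, for each $\e>0$, such a $\phi$ with $\|\phi\|$ bounded independently of $\e$ on a neighbourhood of $\p\Om$, and with $|\Delta\phi-k|\le\e$ near $\p\Om$. If $n=1$, integrate $k$ twice from each endpoint and cut off.

Under \eqref{bdry}, $k\in \mathrm C(\overline\Om)$. Let $\nu$ be the inner unit normal. Let $\{\theta_j\}$ be a Whitney partition of unity of $\Om$, let $x_j\in\p\Om$ be a point nearest to the $j$-th cube, and set
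\[
d(x):=\sum_j\theta_j(x)\,\nu(x_j)\cdot(x-x_j).
\]
Since $\p\Om$ is $\mathrm C^1$, the affine functions belonging to neighbouring cubes of size $r$ differ there by $o(r)$, and their gradients differ by $o(1)$. Therefore $d\to0$, $|\D d|\to1$ and $d\,\D^2d\to0$ uniformly at $\p\Om$. For $\tilde k\in \mathrm C^\infty(\R^n)$ uniformly close to $k$, the function $\phi:=\tilde kd^2/2$ belongs to $\W_0^{2,\infty}(\Om)$ and satisfies $\Delta\phi-\tilde k\to0$ at $\p\Om$.
\end{proof}

\subsection{Local structure of the multiplier}
In the rest of this section, $f\in \mathrm L^1(\Om)\setminus\{0\}$ solves $L^*f=0$.

\begin{lemma}\label{struct}
\begin{enumerate}
\item[(i)] At a point $x_0\in\Om$ which is not regular, $f(x)=o(|x-x_0|)$.
\item[(ii)] If $n=1$, all points of $\overline\Om$ are regular. If $n=2$, all points of $\Om$ are regular or conical.
\item[(iii)] Near a one-signed boundary point, $|f|\gtrsim\dist(\cdot,\p\Om)$.
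\end{enumerate}
\end{lemma}

\begin{proof}
Let $U$ be a ball of small radius $r$ about $x_0\in\overline\Om$. Consider the map sending $k\in \mathrm L^\infty(U)$ to the solution $\tilde k\in \mathrm W_0^{1,2n}(U)$ of $\Delta\tilde k=\Div(b(1+k))-c(1+k)$. It satisfies $\|\tilde k\|_\infty\le Cr\|1+k\|_\infty$, so it is a contraction. Its fixed point gives a solution $f_0=1+k\in \mathrm W^{1,2n}(U)$ of $L^*f_0=0$ with $\frac12\le f_0\le2$.

Put $w:=f/f_0$, so that $f\simeq w$. From $\D f-bf=f_0\D w+w(\D f_0-bf_0)$ we obtain
\begin{equation}\label{weq}
\Delta w+B\cdot\D w=0\ \text{ in }U\cap\Om,\qquad B:=2\D f_0/f_0-b\in \mathrm L^{2n}(U;\R^n).
\end{equation}
By (F1) and the interior $\mathrm L^p$ estimates, $w\in \mathrm W^{2,p}_{\rm loc}(U\cap\Om)$ for all $p<\infty$. In particular $w$ is $\mathrm C^1$, which proves (i).

If $n=1$, then $w'$ is a constant multiple of $\exp(-\int B)$. So $w$ extends to a $\mathrm C^1$ function on $U$ which is either a non-zero constant or has non-vanishing derivative.

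Let $n=2$, and take $x_0=0\in\Om$ with $w(0)=0$. By \eqref{weq}, $|\p_{\bar z}\p_zw|\le|B||\p_zw|$. By the similarity principle \cite[Chapter III]{V}, $\p_zw$ is the product of a holomorphic function and a continuous function without zeros. Since $w\not\equiv0$, we can write $\p_zw=z^{m-1}k(z)$ with $m\ge1$, $k$ continuous and $k(0)\ne0$. Hence $r^{-m}w(r\,\cdot)\to\Re(2k(0)z^m/m)$ in $\mathrm C^1_{\rm loc}$, and $x_0$ is conical. This proves (ii).

For (iii), note that $|w|$ is a positive solution of \eqref{weq}. Fix a small $r_1>0$. Each $x\in\Om$ close to $x_0$ lies in an annulus $B_{r_1}(y)\setminus\overline B_{r_1/2}(y)$, where $B_{r_1}(y)\subset U\cap\Om$ and $r_1-|x-y|=\dist(x,\p\Om)$. The inner spheres stay in a compact subset of $U\cap\Om$, on which $|w|\gtrsim1$.

On the annulus, solve \eqref{weq} with boundary values $1$ on the inner sphere and $0$ on the outer one. After rescaling to unit size, the drift has $\mathrm L^{2n}$ norm $O(r_1^{1/2})$. So the solution exists and is $\mathrm C^1$-close to the harmonic function with these values, and it is therefore bounded below by a multiple of $r_1-|\cdot-y|$. Aleksandrov's maximum principle \cite[Theorem 9.1]{GT} now gives (iii).
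\end{proof}

\subsection{A weighted interpolation inequality}

\begin{proposition}\label{key}
Let $K\subseteq\overline\Om$ be a compact set of tame points. Then
\begin{equation}\label{keyineq}
\int_\Om|f||\J^1\psi|^2\le C\,\|\psi\|\int_\Om|f||L\psi|
\end{equation}
for all $\psi\in\W_0^{2,\infty}(\Om)$ supported in $K$.
\end{proposition}

We need two lemmas. The first deals with simple zeros.

\begin{lemma}\label{trace}
Let $D$ be a compact subset of an open set $D'$, and let $w\in \mathrm C^1(D')$ satisfy $|w|+|\D w|>0$ on $D$. Then
\[
\Big(\int_D|g\theta|\Big)^2\le C\,\|g\|_\infty\,\|\theta\|^2_{\mathrm H^1(D')}\int_D|wg|
\]
for all $g\in \mathrm L^\infty(D)$ and $\theta\in \mathrm H^1(D')$. The same constant serves for all small $\mathrm C^1$ perturbations of $w$.
\end{lemma}

\begin{proof}
Extend $g$ by zero. Cover $D$ by finitely many cubes in $D'$, on each of which either $|w|\ge\lambda$ or $|\D_iw|\ge\lambda$ for some $i$, where $\lambda>0$. In the first case, use $\int g^2\le\lambda^{-1}\|g\|_\infty\int|wg|$.

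In the second case, consider a segment $I$ crossing the cube in the $i$-th direction. The set $I\cap\{|w|<t\}$ has length at most $2t/\lambda$, so
\[
\int_I|g|\le\frac{2t}\lambda\|g\|_\infty+\frac1t\int_I|wg|.
\]
Optimising in $t$ gives $(\int_I|g|)^2\le8\lambda^{-1}\|g\|_\infty\int_I|wg|$. Also $\sup_I\theta^2\lesssim\int_I(\theta^2+|\D\theta|^2)$. Now integrate over the segments and apply the Cauchy--Schwarz inequality.
\end{proof}

The second lemma controls the region where $f$ is large.

\begin{lemma}\label{large}
Let $n\ge2$, and let $f>0$ in $U\cap\Om$, with $U$ open. Let $\phi=\chi\psi$, where $\chi\in \mathrm C_c^\infty(U)$ and $\psi\in\W_0^{2,\infty}(\Om)$. Set $\mathcal I:=\int_\Om f|\phi|(|\Delta\phi|+|\J^1\phi|)$. Then, for all $\Lambda>0$,
\[
\int_\Om f|\D\phi|^2\lesssim \mathcal I,\qquad\int_{\{f>\Lambda\}}f\phi^2\lesssim\Big(\int_{\{f>\Lambda\}}f\Big)^{1/n}\Big(\mathcal I+\int_\Om|\D\phi|^2\Big).
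\]
\end{lemma}

\begin{proof}
By (F3) and dominated convergence, we may assume $\phi\in \mathrm C_c^\infty(U\cap\Om)$. Let $\Phi(t):=t+(1+t)^{1-1/n}-1$. For $t\ge0$ we have
\[
t\le\Phi\le2t,\qquad 1\le\Phi'\le2,\qquad \Phi''=-\tfrac{n-1}{n^2}(1+t)^{-1-1/n}.
\]
Test $L^*f=0$ with $\Phi'(f)\phi^2$, and use $\int\D\Phi(f)\cdot\D(\phi^2)=-2\int\Phi(f)(|\D\phi|^2+\phi\Delta\phi)$. With $\Phi,\Phi',\Phi''$ evaluated at $f$, this gives
\begin{multline*}
\int\big(2\Phi|\D\phi|^2+|\Phi''||\D f|^2\phi^2\big)\\
=-\int\big(2\Phi\,\phi\Delta\phi+2f\Phi'\phi\, b\cdot\D\phi+f\Phi''\phi^2\,b\cdot\D f+cf\Phi'\phi^2\big).
\end{multline*}
Since $f^2|\Phi''|\le f$, the third integrand on the right is bounded by $\frac12|\Phi''||\D f|^2\phi^2+Cf\phi^2$. Hence
\[
\int\big(f|\D\phi|^2+(1+f)^{-1-1/n}|\D f|^2\phi^2\big)\lesssim \mathcal I.
\]
This contains the first claim. It also shows that $y:=(1+f)^{(n-1)/(2n)}\phi$ satisfies $\int|\D y|^2\lesssim \mathcal I+\int|\D\phi|^2$. Since $f\phi^2\le f^{1/n}y^2$, the second claim follows from H\"older's inequality and the embedding $\mathrm H_0^1(\Om)\subset \mathrm L^{2n/(n-1)}(\Om)$.
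\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
\step1 We introduce weighted norms. Let $\Sigma$ be the set of points of $K$ which are neither regular nor one-signed. Every tame point has a punctured neighbourhood in $\overline\Om$ consisting of regular or one-signed points. So $\Sigma=\{x_j\}$ is a finite set of conical points, with exponents $m_j$. It is empty if $n=1$. If $x_j\in\Om$, then $m_j>1$ by Lemma \ref{struct}(i). Choose $\beta_j\in(m_j-1,m_j)$ such that
\[
\beta_j>-n,\qquad\gamma_j:=(2-n-\beta_j)/2\notin\mathbb Z.
\]
Then $\gamma_j<1$, and $\gamma_j<0$ if $x_j\in\Om$.

Let $\omega$ be a positive continuous function on $\R^n\setminus\Sigma$, equal to $|x-x_j|^{\beta_j}$ near $x_j$ and to $1$ outside a bounded set. Put $d_\Sigma:=\min\{1,\dist(\cdot,\Sigma)\}$, and define
\begin{gather*}
\|\psi\|_\omega^2:=\int_{\R^n}\omega\big(|\D\psi|^2+d_\Sigma^{-2}\psi^2\big),\\
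\|g\|_*:=\sup\Big\{\int g\theta\ :\ \theta\in \mathrm C_c^\infty(\R^n\setminus\Sigma),\ \|\theta\|_{1/\omega}\le1\Big\}.
\end{gather*}

\step2 We claim that every bounded $g$ vanishing outside $K\cap\Om$ satisfies
\begin{equation}\label{dual}
\|g\|_*^2\lesssim\|g\|_\infty\int_\Om|fg|.
\end{equation}
Near each point of $K\setminus\Sigma$ we have $|f|\gtrsim|w|$ in $\Om$, with $w$ as in Lemma \ref{trace}. At one-signed points this follows from Lemma \ref{struct}(iii), taking for $w$ the signed distance to $\p\Om$. So Lemma \ref{trace} takes care of the part of $K$ outside small balls about the points $x_j$.

Near $x_j$, consider the annuli $D_r:=\{r/2\le|x-x_j|\le r\}$ and $D_r':=\{r/4<|x-x_j|<2r\}$. Apply Lemma \ref{trace} to $r^{-m_j}w(x_j+r\,\cdot)$, which is $\mathrm C^1$-close to $Q$. Scaling back, we get for all small $r$
\[
\Big(\int_{D_r}|g\theta|\Big)^2\lesssim\|g\|_\infty\Big(\int_{D_r}|fg|\Big)\,r^{2-m_j}\int_{D_r'}\big(|\D\theta|^2+r^{-2}\theta^2\big).
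\]
Since $r^{2-m_j}\le r^{-\beta_j}$, summing over dyadic $r$ with the Cauchy--Schwarz inequality gives \eqref{dual}.

\step3 We claim that there is a compact set $D\subset\R^n\setminus\Sigma$ such that, for $\psi$ as in the statement, $\|\psi\|_\omega$ is finite and
\begin{equation}\label{garding}
\|\psi\|_\omega\lesssim\|\Delta\psi\|_*+\|\psi\|_{\mathrm L^2(D)}.
\end{equation}
Write $1=\chi_0+\sum_j\chi_j$, where $\chi_j$ is a cut-off function equal to $1$ near $x_j$ and supported in a small ball. The commutators $[\Delta,\chi_j]\psi=2\Div(\psi\D\chi_j)-\psi\Delta\chi_j$ are supported away from $\Sigma$, and they are bounded in $\mathrm H^{-1}$ by $\|\psi\|_{\mathrm L^2(D)}$. For $\chi_0\psi$, the required bound follows from $\|\phi\|_{\mathrm H^1}=\|(\Delta-1)\phi\|_{\mathrm H^{-1}}$.

For $\phi:=\chi_j\psi$, use the coordinates $x=x_j+e^t\vartheta$ on the cylinder $Z:=\R\times\mathbb S^{n-1}$, and drop the index $j$. Set $\tilde\phi:=e^{-\gamma t}\phi$. Then $\|\tilde\phi\|_{\mathrm H^1(Z)}$ is comparable to $\|\phi\|_\omega$. It is finite, because either $\gamma<0$, or $x_j\in\p\Om$, in which case $\gamma<1$ and $\phi=O(|x-x_j|)$. Moreover,
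\[
\Delta\phi=e^{(\gamma-2)t}\,\mathcal T\tilde\phi,\qquad \mathcal T:=(\p_t+\gamma)(\p_t+\gamma+n-2)+\Delta_{\mathbb S^{n-1}}.
\]
On the product of $e^{i\tau t}$ with a spherical harmonic of degree $l$, the operator $\mathcal T$ acts as multiplication by $(i\tau+\gamma-l)(i\tau+\gamma+l+n-2)$. As $\gamma\notin\mathbb Z$, this number has modulus $\gtrsim1+\tau^2+l^2$. Hence $\|\tilde\phi\|_{\mathrm H^1(Z)}\lesssim\|\mathcal T\tilde\phi\|_{\mathrm H^{-1}(Z)}$.

For $\tilde\theta\in \mathrm C_c^\infty(Z)$ and $\theta:=e^{(2-\gamma-n)t}\tilde\theta$, we have $\int_Z\tilde\theta\,\mathcal T\tilde\phi=\int_{\R^n}\theta\Delta\phi$. Also, $\|\tilde\theta\|^2_{\mathrm H^1(Z)}$ is comparable to $\int|x-x_j|^{-\beta}(|\D\theta|^2+|x-x_j|^{-2}\theta^2)$. Thus $\|\phi\|_\omega\lesssim\|\Delta\phi\|_*$, and \eqref{garding} follows.

\step4 We claim that $\|\psi\|_\omega\lesssim\|L\psi\|_*$. Otherwise there are functions $\psi_k$ supported in $K$ with $\|\psi_k\|_\omega=1$ and $\|L\psi_k\|_*\to0$. A subsequence converges weakly in $\mathrm H^1_{\rm loc}(\R^n\setminus\Sigma)$ to a solution of $L\psi=0$ which vanishes outside $K$. Since $\R^n\setminus\Sigma$ is connected, this limit is zero by (F2). Hence $\|\psi_k\|_{\mathrm L^2(D)}\to0$.

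The functions $h_k:=b\cdot\D\psi_k+c\psi_k$ tend to zero weakly in $\mathrm L^2_{\rm loc}(\R^n\setminus\Sigma)$, and so strongly in $\mathrm H^{-1}$ away from $\Sigma$. Near $\Sigma$,
\[
\|h_k\mathbf 1_{\{d_\Sigma<\e\}}\|_*^2\le\int_{\{d_\Sigma<\e\}}\omega\,d_\Sigma^2\,h_k^2\lesssim\e^2.
\]
Therefore $\|h_k\|_*\to0$, and so $\|\Delta\psi_k\|_*\to0$. This contradicts \eqref{garding}. Combining the claim with \eqref{dual}, we obtain
\begin{equation}\label{omega}
\|\psi\|_\omega^2\lesssim T:=\|\psi\|\int_\Om|f||L\psi|.
\end{equation}

\step5 It remains to replace $\omega$ by $|f|$. Near regular points and near $\Sigma$ we have $|f|\lesssim\omega$. The remaining points of $K$ form a compact set of one-signed boundary points, which is empty if $n=1$. Using a partition of unity, write $\psi=\phi_0+\sum_{i\geq1}\phi_i$, with finitely many terms. Here $|f|\lesssim\omega$ on the support of $\phi_0$. Each other $\phi_i$ is supported away from $\Sigma$, in an open set where Lemma \ref{large} applies to the positive solution $|f|$.

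Put $E:=\int|f||\J^1\psi|^2$ and $E_0:=\int|f|\psi^2$, which are finite. Since $|\Delta\phi_i|\lesssim|L\psi|+|\J^1\psi|$, the quantity $\mathcal I$ associated with $\phi_i$ is $\lesssim T+(E_0E)^{1/2}$. By \eqref{omega} and the first inequality of Lemma \ref{large}, $E\lesssim T+(E_0E)^{1/2}$. Hence
\[
E\lesssim T+E_0.
\]
Splitting $E_0$ at the level $|f|=\Lambda$ and using the second inequality of Lemma \ref{large}, we get
\[
E_0\lesssim(1+\Lambda)T+\Big(\int_{\{|f|>\Lambda\}}|f|\Big)^{1/n}(T+E).
\]
As $f\in \mathrm L^1(\Om)$, a large choice of $\Lambda$ gives $E\lesssim T$, which is \eqref{keyineq}.
\end{proof}

\section{Proofs of the main results}\label{sec3}

\begin{proof}[Proof of Theorem \ref{T1}]
Clearly (b) implies (a). Assume (c). If $\F_\infty(u)=\Eb(u)$, then $u$ is a global minimiser. If $u$ solves the system and $\psi\ne0$, then $\int|f||L\psi|>0$ by (F1) and (F2). Apply \eqref{basic} to $t\psi$ with $K=\overline\Om$. The left side is linear in $t$ and the last term is quadratic, so $\F_\infty(u+t\psi)>\F_\infty(u)$ for small $t>0$. In both cases (b) holds.

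Now assume (a), and suppose that $e:=\F_\infty(u)>\Eb(u)$. Choose $\delta_0>0$ and $v\in\W_u^{2,\infty}(\Om)$ with $|F(\J^2v)|\le e-3\delta_0$ near $\p\Om$. For $0<\delta\le\delta_0$, set
\[
s_\delta:=\sgn(F(\J^2u))\,\mathbf 1_{\{|F(\J^2u)|>e-\delta\}}.
\]
Apply \eqref{exp} to $\psi=v-u$. The remainder tends to zero at $\p\Om$, so $a\,s_\delta L(u-v)\ge\delta_0$ in the part of $\{s_\delta\ne0\}$ near $\p\Om$. Thus Lemma \ref{alt} applies to $s_\delta$, with $\phi_0$ a multiple of $u-v$.

Suppose that its first alternative holds, with a function $\phi$. By \eqref{exp}, for small $t>0$,
\[
|F(\J^2(u-t\phi))|\le\begin{cases}e-c_0t+Ct^2&\text{in }\{s_\delta\ne0\},\\ e-\delta+Ct&\text{in }\{s_\delta=0\}.\end{cases}
\]
This contradicts (a). So for every $\delta\le\delta_0$ we have $s_\delta=\sgn(h_\delta)\ne0$ a.e., where $h_\delta\in \mathrm L^1(\Om)$ and $L^*h_\delta=0$. It follows that $|F(\J^2u)|=e$ a.e., and that $u$ solves the system with $f=h_{\delta_0}$. This proves (c).

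Finally, if $\F_\infty(u)=\Eb(u)=0$, then $u$ solves the system with any of the non-zero solutions of $L^*f=0$ provided by (F1). The last assertion of the theorem is Lemma \ref{zero}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P1}]
Let $\chi\in \mathrm C_c^\infty(B_{1/2})$ satisfy $0\le\chi\le1$ and $\chi=1$ near $0$. Take either $\Om=B_1(e_n)$ and $u_0=\Gamma*(\chi\sgn x_1)$, or $\Om=(0,1)^n$ and $u_0=\Gamma*\chi$. In both cases, $\Delta u_0=\chi\sgn x_1$ in $\Om$ and $\Om\subset\{x_n>0\}$.

The function $H(x):=x_1x_n|x|^{-n-2}$ is harmonic away from $0$. So $h_\e:=H(\cdot+\e e_n)$ is harmonic near $\overline\Om$, and it has the sign of $x_1$ there. The functions $h_\e$ are uniformly bounded on the part of $\Om$ outside any neighbourhood of $0$. Since $H$ is homogeneous of degree $-n$ and $\Om$ contains a cone with vertex $0$, Fatou's lemma gives $\int_\Om|h_\e|\to\infty$ as $\e\to0$. For every $v\in\W_{u_0}^{2,\infty}(\Om)$,
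\[
\|\Delta v\|_\infty\int_\Om|h_\e|\ge\int_\Om h_\e\Delta v=\int_\Om h_\e\Delta u_0=\int_\Om|h_\e|-O(1).
\]
Hence the minimal energy is $1$. It is attained by $u_0+\phi$ for every $\phi\in \mathrm C_c^\infty(\Om\setminus\overline B_{1/2})$ with $|\Delta\phi|\le1$. On the other hand, a solution of the system would be the unique minimiser \cite[Theorem 1]{KM1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By Proposition \ref{key}, the last term of \eqref{basic} can be absorbed into the left side when $\|\psi\|$ is small. The left side is positive for $\psi\ne0$, by (F1) and (F2). This gives the inequality. The assertions about $n=1$ and $n=2$ are in Lemma \ref{struct}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
The multiplier will vanish to high order along a segment, so that sources placed there have almost no cost. We choose sources of alternating signs. Their potential then decays so quickly that the error made in cutting it off is smaller than its square on a nearby ball, where the nonlinearity acts.

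\step1 \emph{An oscillating potential.} Set $m:=2n$ and $Q(x):=\Re(x_1+ix_2)^m$. Let $I$ be the segment from $-e_n$ to $0$. It lies in $\{x_1=x_2=0\}$ because $n\ge3$. For $N\in\mathbb N$ and $0\le j\le N$, put
\[
y_j:=-\frac jNe_n,\qquad\alpha_j:=(-1)^j2^{-N}\binom Nj,\qquad V_N(x):=\sum_{j=0}^N\alpha_j|x-y_j|^{2-n}.
\]
By the mean value theorem for finite differences, for each $x\notin I$ there is $\tau\in[0,1]$ with
\[
V_N(x)=(-2N)^{-N}\big(\D_n^N|\cdot|^{2-n}\big)(x+\tau e_n),
\]
and the same applies to each first derivative. The derivative estimates for harmonic functions therefore give a constant $C_1=C_1(n)$ such that, for all $R\ge2$,
\begin{equation}\label{far}
|V_N|+|\D V_N|\le(C_1/R)^N\quad\text{in }\{|x|\ge R\}.
\end{equation}
At the point $e_n$, the same formula gives
\[
|V_N(e_n)|\ge(2N)^{-N}N!\,2^{2-n-N}\ge2^{2-n}\,12^{-N}.
\]

Fix $s\in(0,1/12)$ so small that $Q>0$ on $\overline B_{6s}(e_1)$. Since $\sum|\alpha_j|=1$, the harmonic functions $V_N$ and their gradients are uniformly bounded on the connected set $B_2\cap\{\dist(\cdot,I)>1/4\}$. The three spheres inequality, applied along a fixed chain of balls, gives
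\[
|V_N(e_n)|\le C\Big(\sup_{B_s(e_1)}|V_N|\Big)^{\vartheta}
\]
for some $\vartheta>0$ independent of $N$. Together with the gradient bound, this yields $\mu=\mu(n)\in(0,1)$ and points $z_N\in\overline B_s(e_1)$ such that, for all large $N$,
\begin{equation}\label{near}
|V_N|\ge\mu^N\quad\text{in }\mathcal B_N:=B_{\mu^N}(z_N).
\end{equation}
We now fix $R\ge2$ with $C_1/R\le\mu^{2n+6}$.

\step2 \emph{The multiplier.} Take a smooth bounded domain in the space $\R^{n-1}$ of the variables $(x_2,\dots,x_n)$ which coincides with $\{x_2>0\}$ near the origin. After a dilation, its signed distance function $d$ is smooth in $\{|d|<5R\}$ and equals $x_2$ in $B_{5R}$. Put $\zeta:=x_1+id$. This is a submersion on $\{|\zeta|<5R\}$, and $M:=\{\zeta=0\}$ is a compact submanifold of codimension two.

Let $\lambda$ be smooth, with $\lambda=0$ on $[0,3R]$, $\lambda'>0$ on $(3R,4R)$ and $\lambda=2$ on $[4R,\infty)$. Define
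\[
f:=\Re\zeta^m+\lambda(|\zeta|)|\zeta|^m=|\zeta|^m\big(\cos(m\arg\zeta)+\lambda(|\zeta|)\big)\quad\text{in }\{|\zeta|\le4R\}.
\]
Extend $f$ smoothly to $\R^n$, so that it is positive elsewhere and equals $1$ outside a compact set. At a zero of $f$ outside $M$, either $\sin(m\arg\zeta)\ne0$, or $\lambda=1$ and then $\lambda'>0$. Thus $|f|+|\D f|>0$ outside $M$. Also $f=Q$ in $B_{3R}$.

We seek smooth $b,\tilde c$ with $\Delta f=b\cdot\D f+\tilde cf$. In $\{|\zeta|<3R\}$ we have $\D\zeta\cdot\D\zeta=0$, and hence $\Delta f=\Delta d\,\D d\cdot\D f$. So we may take
\[
(b,\tilde c)=\begin{cases}(\Delta d\,\D d,\ 0)&\text{in }\{|\zeta|<3R\},\\ (\Delta f\,\D f/|\D f|^2,\ 0)&\text{in }\{\D f\ne0\}\setminus\overline B_{2R},\\ (0,\ \Delta f/f)&\text{in }\{f\ne0\}\setminus\overline B_{2R}.\end{cases}
\]
These three open sets cover $\R^n$, and we glue the three choices by a partition of unity. With $c:=\Div b-\tilde c$ and $L:=\Delta+b\cdot\D+c$, we obtain $L^*f=0$. The coefficients are smooth and compactly supported, and they vanish in $B_{2R}$. Let $\Om=B_{R_0}$ be a ball containing $\overline B_{2R}$ and the supports of $b$, $c$ and $f-1$.

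\step3 \emph{The solution and a barrier.} Set $\sigma:=\sgn(f)$. The Dirichlet problem for $L$ in $B_{3R_0}$ is solvable when the right side is orthogonal to a certain finite-dimensional space of solutions of $L^*h=0$. By (F1), these solutions are determined by their restrictions to $B_{3R_0}\setminus B_{2R_0}$. So we can make $\sigma$ admissible by modifying it on that set. This gives $u\in\W^{2,\infty}(B_{2R_0})$ with $Lu=\sigma$ in $B_{2R_0}$, and $u$ is smooth in $\{f\ne0\}$.

Take any $q\in \mathrm C_c^\infty(B_{3s}(e_1))$ with $q\ge0$ and $q>0$ on $\overline B_{2s}(e_1)$, and define $F$ as in the statement. Then $F$ is smooth, and
\begin{equation}\label{Fpsi}
F(\J^2(u+\psi))=\sigma+L\psi-q\psi^2.
\end{equation}
So $(u,f)$ solves the system in $B_{2R_0}$, and $\F_\infty(u)=1$. This proves (i) and (ii).

Let $\mathcal B_*:=B_s((1+3s)e_1)$. For large $N$,
\[
\mathcal B_*\subset B_{5s}(z_N)\setminus\mathcal B_N,\qquad B_{5s}(z_N)\subset B_{6s}(e_1)\subset\{\sigma=1\}.
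\]
Apply Lemma \ref{alt} to the function $\sigma\mathbf 1_{\Om\setminus\mathcal B_*}$, with $\phi_0$ a multiple of $(R_0^2-|x|^2)^2$. The second alternative is impossible, because this function vanishes on $\mathcal B_*$. Hence there is $\phi_*\in\W_0^{2,\infty}(\Om)$, independent of $N$, with
\begin{equation}\label{barrier}
\sigma L\phi_*\ge1\quad\text{a.e. in }\Om\setminus\mathcal B_*.
\end{equation}

\step4 \emph{The variation.} For large $N$, set
\[
a:=\mu^{(n+3)N},\qquad r:=a^{1/n},\qquad\beta:=a^2\mu^{2N}/N,\qquad\e:=N^2a^3.
\]
The balls $B_r(y_j)$ are then disjoint, and as $N\to\infty$,
\begin{equation}\label{scales}
Na^3\ll\e\ll\beta\mu^{nN}=a^3\mu^{-N}/N,\qquad\beta\ll a\mu^N.
\end{equation}
Define
\[
U:=\Gamma*\sum_{j=0}^N(\alpha_j-\sigma)\mathbf 1_{B_r(y_j)}.
\]
Since $|\alpha_j|\le1$, we have $-2\le\sigma\Delta U\le0$ a.e.

On $B_r(y_j)$, the function $\sigma=\sgn Q$ depends only on the angle in the $(x_1,x_2)$-plane. It has period $2\pi/m$ and mean zero in that angle, so it is orthogonal on $B_r(y_j)$ to all polynomials of degree less than $m$. By Taylor expansion of $\Gamma$, the potential of $\sigma\mathbf 1_{B_r(y_j)}$ is therefore $O(r^{n+m})=O(a^3)$ in $\mathrm C^1$ on $\{\dist(\cdot,I)\ge1/2\}$. By the mean value property, on this set we have
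\[
U=-c_n\,a\,V_N+O(Na^3)\quad\text{in }\mathrm C^1,
\]
with $c_n>0$. Now \eqref{far}, the choice of $R$, and \eqref{near} give
\begin{equation}\label{U}
|\J^1U|\lesssim Na^3\ \text{ in }\{|x|\ge R\},\qquad|U|\gtrsim a\mu^N\ \text{ in }\mathcal B_N.
\end{equation}

Next, let
\[
Y:=\beta\,\Gamma*\Big(\mathbf 1_{\mathcal B_N}-\big(\mu^N/(5s)\big)^n\,\mathbf 1_{B_{5s}(z_N)}\Big).
\]
By the mean value property, $Y$ is supported in $\overline B_{5s}(z_N)$, and $|Y|\lesssim\beta$. Choose $\chi\in \mathrm C_c^\infty(B_{2R})$ equal to $1$ on $B_R$. Fix $t\in(0,1/4)$, and set
\[
\psi:=t\chi U+Y-\e\phi_*\in\W_0^{2,\infty}(\Om).
\]
Recall that $L=\Delta$ in $B_{2R}$. As $N\to\infty$, we have $\|\psi\|\le2t+o(1)$, $|L\psi|\le2t+o(1)$ and $\psi\to0$ uniformly.

\step5 \emph{The energy decreases.} We claim that, for large $N$,
\begin{equation}\label{goal}
\sigma L\psi-q\psi^2\le-\e/2\quad\text{a.e. in }\Om.
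\end{equation}
We use \eqref{barrier}, \eqref{scales} and \eqref{U} in each of three regions.
\begin{itemize}
\item Outside $\mathcal B_*\cup\mathcal B_N$, we have $\sigma L(t\chi U)\le CNa^3$ and $\sigma LY\le0$. Hence $\sigma L\psi\le CNa^3-\e\le-\e/2$.
\item In $\mathcal B_*$, the function $\chi U$ is harmonic. Hence $\sigma L\psi\le-(5s)^{-n}\beta\mu^{nN}+C\e\le-\e$.
\item In $\mathcal B_N$, we have $\sigma L\psi\le\beta$ and $|\psi|\gtrsim ta\mu^N$. Hence $q\psi^2\gtrsim t^2N\beta$, and $\sigma L\psi-q\psi^2\le-\beta\le-\e$.
\end{itemize}
This proves \eqref{goal}. Since $\sigma=1$ on the support of $q$, \eqref{Fpsi} now gives
\[
0\le\sigma F(\J^2(u+\psi))\le1-\e/2\quad\text{a.e. in }\Om
\]
for large $N$. Thus $\F_\infty(u+\psi)<\F_\infty(u)$ and $\|\psi\|\le3t$. As $t$ is arbitrarily small, (iii) follows.
\end{proof}

\end{document}
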